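\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Exp}[2]{\exp_{#1}\!{#2}}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\RSym}{\overline{\Sym}{}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\newcommand{\integer}{\mathbf{Z}}
\newcommand{\complex}{\mathbf{C}}
\newcommand{\co}{\colon\thinspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The homotopy type of finite subset spaces of suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Exp{k}{X}$ be the space of non-empty subsets of $X$ with at most $k$
elements, and $\Exp{k}{(X,*)}$ the subspace of those containing the
basepoint. We determine the homotopy type of $\Exp{k}{(X,*)}$ for every $k$
when $X$ is the suspension of a connected finite complex, and in particular
for every sphere of dimension at least two. It is a wedge of explicit
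quotients of smash powers, and the decomposition is compatible with
increasing $k$. The quotient $\Exp{k}{X}/\Exp{k}{(X,*)}$ is homotopy
equivalent to $\Exp{k+1}{(X,*)}$, and $\Exp{k}{X}$ itself splits stably once
$2$ is inverted. For spheres we identify the homotopy groups of the based
spaces in the stable range, and decide exactly which inclusions between
these spaces are null-homotopic.
\end{abstract}

\section{Introduction}

For a space $X$ let $\Exp{k}{X}$ be the set of non-empty subsets of $X$
having at most $k$ elements, with the quotient topology from $X^k$. The
homotopy type of this \emph{finite subset space} depends only on that of
$X$, and the basic problem is to say what it is.

Tuffley solved this problem for the circle and for
graphs~\cite{circle,graphs}. He began the study of closed surfaces
in~\cite{surfaces}, where he found the rational homology of $\Exp{k}{S^2}$
and its top three integral groups. Later work has dealt with
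connectivity~\cite{ms}, with the cases $k\leq4$~\cite{ft,ks}, and with the
rational and top integral homology of $\Exp{k}{S^d}$~\cite{mostovoy}. As
Mostovoy notes in~\cite{mostovoy}, the homotopy type for $k>2$ has been
completely known only when $X$ is one-dimensional.

In this paper we treat suspensions of any dimension. We replace their finite
subset spaces by subspaces of the infinite symmetric product of a cone, and
show that the based spaces split as wedges. The result resembles the
splittings of James~\cite{james} and Snaith~\cite{snaith}, but it holds for
the spaces themselves, before any suspension.

\subsection{Finite subset spaces and symmetric products}

Let $X$ have basepoint $*$, and let $\Exp{k}{(X,*)}\subseteq\Exp{k}{X}$
consist of the sets containing $*$. We write
\[
B_kX=\Exp{k+1}{(X,*)},\qquad Q_kX=\Exp{k}{X}/\Exp{k}{(X,*)},
\]
with $Q_0X$ a point, so that there is a cofibration
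\begin{equation}\label{cofibration.eq}
B_{k-1}X\longrightarrow\Exp{k}{X}\longrightarrow Q_kX .
\end{equation}
The points of both $B_kX$ and $Q_kX$ correspond to the subsets of
$X\setminus\{*\}$ of size at most $k$, but the topologies differ. When an
element of a subset reaches $*$ it is deleted in $B_kX$, whereas in $Q_kX$
the whole subset goes to the basepoint.

We write $\Sym^qX=X^q/S_q$ and $\RSym^qX=X^{\wedge q}/S_q$, with
$\RSym^0X=S^0$. Let $CX=X\wedge I$ be the reduced cone, where $I=[0,1]$ is
based at $1$, and let $\Sigma X=CX/X$. For $r\geq0$ define
\[
W_{q,r}X=\{x_1\cdots x_q\in\RSym^qCX \mid
\text{at most $r$ of the $x_i$ lie outside $X$}\},
\]
a subspace containing the basepoint. Equivalently,
$W_{q,r}X=(X^{\wedge q}\wedge Z_{q,r})/S_q$, where $Z_{q,r}$ is the
unreduced suspension of the $(r-1)$--skeleton of the simplex on $q$
vertices. We have $W_{q,0}X=\RSym^qX$ and
\begin{equation}\label{layers.eq}
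W_{q,r}X/W_{q,r-1}X=\RSym^{q-r}X\wedge\RSym^r\Sigma X
\qquad(1\leq r\leq q).
\end{equation}
For $r\geq q$ the space $W_{q,r}X$ is all of $\RSym^qCX$, and is
contractible.

\subsection{Summary of main results}

Homology is reduced and integral unless we say otherwise. Our main theorem
is proved in sections~\ref{models.sec} and~\ref{splitting.sec}.

\begin{theorem}\label{main.th}
Let $X$ be the suspension of a connected finite complex. For every $k\geq1$
there are homotopy equivalences
\[
\Exp{k+1}{(X,*)}\;\simeq\;\bigvee_{q=1}^{k}W_{q,k-q}X
\;\simeq\;\Exp{k}{X}/\Exp{k}{(X,*)} .
\]
The summands with $q\leq k/2$ are contractible. Under these equivalences the
inclusions that increase $k$ correspond to the inclusions
$W_{q,r}X\subseteq W_{q,r+1}X$.
\end{theorem}

\noindent
The based case with $k=2$ is essentially contained in the work of Kallel and
Sjerve~\cite{ks}. Tuffley showed by comparing chain complexes that $B_kS^2$
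and $Q_kS^2$ have the same homology~\cite[Lemma~1]{surfaces}, and pointed out
that the obvious maps do not realise this isomorphism. By
Theorem~\ref{main.th} the two spaces are nevertheless homotopy equivalent.
We shall see that the second equivalence of the theorem also holds for
closed non-orientable surfaces.

For the two-sphere the summands are small complexes. Let $M(m,n)$ be the
Moore space with homology $\integer/m\integer$ in dimension $n$.

\begin{theorem}\label{twosphere.th}
For $0\leq r<q$ the space $W_{q,r}S^2$ has a cell structure with one vertex
and $2^r$ other cells. These are indexed by the ordered partitions
$S=(s_1,\ldots,s_\ell)$ of $q$ with $s_1\geq q-r$. The cell $S$ has
dimension $2q+\ell-1$ and boundary
\[
\partial S=\sum_{a=1}^{\ell-1}(-1)^{a-1}\binom{s_a+s_{a+1}}{s_a}
(s_1,\ldots,s_a+s_{a+1},\ldots,s_\ell).
\]
For $k\geq2$ we have
\[
\Exp{k+1}{(S^2,*)}\simeq S^{2k}\vee M(k-1,2k-2)\vee
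\bigvee_{2\leq r<k/2}W_{k-r,r}S^2 .
\]
\end{theorem}

Theorem~\ref{main.th} identifies both ends of~\eqref{cofibration.eq}. In
section~\ref{unbased.sec} we show that the stable attaching map between them
has order a power of two.

\begin{theorem}\label{unbased.th}
Let $X$ be as in Theorem~\ref{main.th} and let $k\geq2$. After inverting
$2$, the space $\Exp{k}{X}$ is stably homotopy equivalent to
$B_{k-1}X\vee B_kX$. For $X=S^2$ one suspension suffices, and no suspension
is needed if and only if $k$ is not of the form $2p^s$ with $p$ an odd prime
and $s\geq0$.
\end{theorem}

\noindent
The example $\Exp{2}{S^2}=\complex P^2$ shows that $2$ must be inverted. We
do not determine the $2$--primary part of the attaching map, and our
splittings do not cover orientable surfaces of positive genus.

We give two applications to spheres in section~\ref{higher.sec}. For fixed
$q$ the spaces $\RSym^qS^d$ form a spectrum $\RSym^q\mathbf{S}$. For $q\geq2$
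it is contractible unless $q$ is a prime power~\cite{nakaoka}. Mitchell and
Priddy~\cite{mp} showed that $L_p(j)=\Sigma^{-j}\RSym^{p^j}\mathbf{S}$ is a
stable summand of the classifying space of $(\integer/p\integer)^j$; for
example $L_2(1)=\Sigma^\infty\mathbf{R}P^\infty$.

\begin{theorem}\label{stable.th}
For $k\geq2$, $d\geq2$ and $0\leq i\leq d-2$,
\[
\pi_{d+i}\bigl(\Exp{k+1}{(S^d,*)}\bigr)\cong
\bigoplus_{k/2<p^j\leq k}\pi_{i-j}L_p(j),
\]
where the sum is over the prime powers in the given range.
\end{theorem}

Handel~\cite{handel} proved that $\Exp{k}{X}\hookrightarrow\Exp{2k+1}{X}$
vanishes on homotopy groups when $X$ is path connected and Hausdorff. For
the based spaces of spheres we find the exact threshold for a null-homotopy.

\begin{theorem}\label{null.th}
Let $d\geq2$ and $2\leq k\leq n$, and let $m$ be the largest prime power not
exceeding $k$. The inclusion
$\Exp{k+1}{(S^d,*)}\hookrightarrow\Exp{n+1}{(S^d,*)}$ is null-homotopic if
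and only if $n\geq2m$.
\end{theorem}

\section{Homotopy models}
\label{models.sec}

Under union, the finite subsets of $X$ form the commutative monoid generated
by $X$ subject to $x^2=x$. In section~\ref{resolution.sec} we impose this
relation by a path in place of an equation, and in section~\ref{cone.sec} we
simplify the result when $X$ is a suspension. Kallel and Sjerve~\cite{ks}
use such a path for $\Exp{3}{(X,*)}$, and Randal-Williams~\cite{rw} studies
compactified configuration spaces through the analogous relation $x^2=0$.

\subsection{Conventions and definitions}

We take $X$ to be the realisation of a finite based simplicial set, and work
with compactly generated spaces. Realisation commutes with finite limits and
with colimits, so the finite subset spaces, symmetric products and monoids
below are realisations of the corresponding simplicial sets.

A \emph{filtered space} is a based CW complex $Y$ that is the union of based
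subcomplexes $Y_0\subseteq Y_1\subseteq\cdots$, its \emph{levels}. The
\emph{weight} of a point is the first level containing it. Filtered maps and
homotopies are based and do not increase weight. Products and smash products
are filtered by total weight, and wedges, subcomplexes and quotients are
filtered level by level. We use two standard facts, both proved by induction
over levels and cells:
\begin{itemize}
\item subcomplexes have the filtered homotopy extension property;
\item a filtered map that is a homotopy equivalence on each level is a
filtered homotopy equivalence, or \emph{filtered equivalence} for short.
\end{itemize}
A statement about the effect of a filtered map on homology refers to every
level. Thus a homology isomorphism between filtered spaces with simply
connected levels is a filtered equivalence.

Let $P=\Sym^\infty CX$ be the free commutative monoid on $CX$ with the
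basepoint as unit. The \emph{degree} of a monomial is its number of factors
other than the unit. We filter $P$ by giving such a factor weight one if it
lies in $X$ and weight two if it does not, so that
\begin{equation}\label{weight.eq}
\text{degree}\leq\text{weight}\leq2\cdot\text{degree}.
\end{equation}
Let $F^q=\Sym^qCX$ consist of the monomials of degree at most $q$, and let
\[
\pi_q\co F^q\longrightarrow G^q=F^q/F^{q-1}=\RSym^qCX
\]
be the quotient map. The level $G^q_k$ is a point for $k<q$ and is
$W_{q,k-q}X$ for $k\geq q$. For $k\geq2q$ it is the whole of the contractible
space $G^q$. The wedge $G=\bigvee_{q\geq1}G^q$ is the free commutative
semigroup on $CX$ with the basepoint as zero.

\subsection{Resolving the relation}
\label{resolution.sec}

Write $x$ for the point $(x,0)$ of $X\times I$. Let $\tilde B$ be the
commutative monoid generated by $X\times I$ with the relations
\[
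(x,1)=x^2,\qquad (*,t)=1,
\]
and let $\tilde Q$ be the commutative semigroup with zero having the same
generators and the relations $(x,1)=x^2$ and $(*,t)=0$. In either case an
element other than the basepoint is uniquely a monomial in the generators
$(x,t)$ with $x\neq*$ and $0\leq t<1$. Give such a generator weight one if
$t=0$ and weight two otherwise. The $k$th level is topologised as a quotient
of $\coprod_{a+2b\leq k}X^a\times(X\times I)^b$. Sending a monomial to its
\emph{support}, the set of points $x$ occurring in it, defines maps
\[
\tilde B_k\longrightarrow B_kX,\qquad\tilde Q_k\longrightarrow Q_kX .
\]

\begin{lemma}\label{resolution.lem}
Both support maps are homotopy equivalences.
\end{lemma}

\begin{proof}
The constructions are applied to $X$ one simplicial degree at a time. A map
of bisimplicial sets that is a weak equivalence in each degree induces one
on realisations~\cite[Chapter~IV]{gj}, so it suffices to treat a finite
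discrete $X$. We must then show that the monomials of weight at most $k$
with a given support of size $j$, $1\leq j\leq k$, form a contractible
space.

Let $M$ be the space of monomials with support a single point $x$, and write
$e_t=(x,t)$. The level $M_1$ is the point $x$. For $w\geq2$ put
$n=\lfloor w/2\rfloor$. Since $e_1=x^2$, each monomial of weight exactly $w$
can be written uniquely as
\[
x^{w-2n}e_{t_1}\cdots e_{t_n},\qquad0<t_1\leq\cdots\leq t_n\leq1 .
\]
Hence $M_w$ is obtained from $M_{w-1}$ by attaching an $n$--simplex along
the single face $t_1=0$, and it deformation retracts to $M_{w-1}$. Composing
these deformations contracts $M_k$ to $x$ without increasing weight. The
space in question is the part of $M^j$ of total weight at most $k$, and it
is contracted by applying this homotopy in every factor.
\end{proof}

\subsection{The cone model}
\label{cone.sec}

Suppose that $X=S^1\wedge A$. Given $m$, divide the suspension co-ordinate
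into $m$ intervals. Let $\nu_l\co X\to X$ stretch the $l$th interval over
the whole circle and send the others to $*$. Each of $\nu_1,\ldots,\nu_m$ is
based homotopic to the identity, and for each $x$ at most one $\nu_l(x)$
differs from $*$. Taking $m=2$, we see that the squaring map $X\to\Sym^2X$
is homotopic to $\delta(x)=\nu_1(x)\nu_2(x)$. This map has values in $X$,
and is twice the identity in the group $[X,X]$. In particular the squaring
map $X\to\RSym^2X$ is null-homotopic.

\begin{lemma}\label{cone.lem}
If the squaring map $X\to\RSym^2X$ is based null-homotopic, then there is a
filtered equivalence $\bar\alpha\co\tilde Q\to G$. If $X$ is the suspension
of a connected complex, then there is also a filtered equivalence
$\alpha\co\tilde B\to P$. Both are homomorphisms restricting to the identity
on $X$.
\end{lemma}

\begin{proof}
We begin with $\alpha$. The second levels are
\[
\tilde B_2=\Sym^2X\cup(X\wedge I_+),\qquad P_2=\Sym^2X\cup_XCX,
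\]
where the ends of the cylinder are attached by $x\mapsto x$ and
$x\mapsto x^2$. A map between these spaces, in either direction, that is the
identity on $\Sym^2X$ respects the defining relations. It therefore extends
uniquely to a homomorphism, which is filtered. The same applies to self-maps
and to homotopies. So it is enough to find a homotopy equivalence
$\tilde B_2\to P_2$ relative to $\Sym^2X$.

Let $h_s\co X\to\Sym^2X$ be a based homotopy from $\delta$ to the squaring
map, and let $T$ be $X\wedge I_+$ with $(x,1)$ identified to
$(\delta(x),0)$. The map $\tilde B_2\to\Sym^2X\cup_XT$ given on the cylinder
by
\begin{equation}\label{slide.eq}
(x,t)\mapsto
\begin{cases}(x,2t)&t\leq1/2,\\ h_{2t-1}(x)&t\geq1/2\end{cases}
\end{equation}
is the usual equivalence relative to $\Sym^2X$ arising from a homotopy of
attaching maps~\cite[Proposition~0.18]{hatcher}. The space $T$ is simply
connected, and it is acyclic because $\delta_*-1$ is the identity of
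$H_*(X)$. So $T$ is contractible, and
\begin{equation}\label{fold.eq}
T\longrightarrow CX,\qquad(x,t)\mapsto
\begin{cases}(x,2t)&t\leq1/2,\\(\delta(x),2-2t)&t\geq1/2\end{cases}
\end{equation}
is a homotopy equivalence relative to $X$~\cite[Proposition~0.19]{hatcher}.
Composing~\eqref{slide.eq} and~\eqref{fold.eq} gives $\alpha$.

For $\bar\alpha$ take $h_s\co X\to\RSym^2X$ to be a homotopy from the
constant map to the squaring map. Now~\eqref{slide.eq} is an equivalence
from $\tilde Q_2$ to $G_2=CX\vee\RSym^2X$ relative to $X\vee\RSym^2X$, and
it extends multiplicatively as before.
\end{proof}

Lemmas~\ref{resolution.lem} and~\ref{cone.lem} prove the second equivalence
of Theorem~\ref{main.th}. They prove it for a closed non-orientable surface
$N$ as well. Indeed $\RSym^2N$ is simply connected, so maps to it from $N$
are classified by
\[
H^2(N;\pi_2\RSym^2N)\cong H_2(\RSym^2N;\integer/2\integer),
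\]
the class of a map being the image of the mod two fundamental class. The
diagonal sends this class to $\sum a_i\otimes a_i$ in $N\wedge N$, where the
$a_i$ are the cores of the cross-caps. Each term dies in $\RSym^2N$, because
$\RSym^2S^1$ is a disc. So the squaring map is null-homotopic.

\section{Splitting the based spaces}
\label{splitting.sec}

\subsection{Introduction}

From now on $X=S^1\wedge A$ with $A$ connected. The first equivalence of
Theorem~\ref{main.th} will follow from the next lemma.

\begin{lemma}\label{section.lem}
For each $q\geq1$ there is a filtered map $s_q\co G^q\to F^q$ such that
$\pi_qs_q$ is filtered homotopic to the identity.
\end{lemma}

We call such a map a \emph{section}. The corresponding statement for $X$ in
place of the filtered cone is false, as $\Sym^qS^2=\complex P^q$ shows. The
extra ingredient here is that $G^q$ becomes contractible at level $2q$.

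The proof is an induction on $q$. Multiplying earlier sections produces a
new one unless $q$ is a prime power. In that case we use the maps $\nu_l$ to
construct a retraction of $F^q$ onto $F^{q-1}$. The division into cases
comes from the classical formula
\begin{equation}\label{gcd.eq}
\gcd_{0<a<q}\binom qa=
\begin{cases}p&\text{if $q$ is a power of the prime $p$,}\\
1&\text{otherwise,}\end{cases}
\end{equation}
valid for $q\geq2$. Its use in the study of symmetric powers, together with
an algebraic form of Lemma~\ref{multinomial.lem} below, goes back to Dold
and Puppe~\cite{dp}.

\subsection{Sums, products and pinch maps}

The sphere $(S^1)^{\wedge q}$ is $S^1\wedge S^{q-1}$ with $S_q$ acting
trivially on the first factor. Hence each level of $G^q$ is the suspension
of a connected space, compatibly with the inclusions. We may therefore add
and subtract filtered maps out of $G^q$, and the induced maps on homology
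add and subtract. The levels of $G^q$ are simply connected, and by van
Kampen's theorem and induction so are those of $F^q$.

The maps $\nu_l$ extend to $CX$ and then to filtered endomorphisms of $P$.
They are homotopic to the identity through maps that increase neither degree
nor weight. For $D\in P$, the degrees of $\nu_1D,\ldots,\nu_mD$ add up to at
most the degree of $D$, and likewise for weights.

\begin{lemma}\label{sums.lem}
Let $Y$ be a filtered space. Any integer linear combination of the maps on
homology induced by filtered maps $F^q\to Y$ is itself induced by a filtered
map.
\end{lemma}

\begin{proof}
Write $F=F^q$, and let $C_k=F^j$ with $j=\min\{q,\lfloor k/2\rfloor\}$. This
space is contractible, and it lies in $F_k$ by~\eqref{weight.eq}. Define a
filtered space $V$ by
\[
V_k=(F_k\times C_k)\cup(C_k\times F_k).
\]
The inclusion $F\vee F\to V$ is a homotopy equivalence on each level, and so
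is a filtered equivalence. A monomial $D\in F_k$ has degree at most $k$, so
one of $\nu_1D$ and $\nu_2D$ has degree at most $k/2$. Thus $(\nu_1,\nu_2)$
is a filtered map $F\to V$. We obtain a filtered map $c\co F\to F\vee F$
whose two components induce the identity on homology, and this allows us to
add maps.

The self-map of $F\vee F$ given by $c$ on the first summand and the
inclusion on the second acts on homology by $(u,v)\mapsto(u,u+v)$. It is
therefore a filtered equivalence. One component of its inverse is a self-map
of $F$ inducing $-1$, and this allows us to subtract.
\end{proof}

Let $J=(j_1,\ldots,j_m)$ be an ordered partition of $q$. The $m$--fold pinch
map of $X$ induces a map from $G^q$ to $\RSym^q(CX\vee\cdots\vee CX)$.
Projecting onto a wedge summand of the latter gives a filtered map
\[
\Delta_J\co G^q\longrightarrow G^{j_1}\wedge\cdots\wedge G^{j_m}.
\]
It sends $D$ to $\nu_1D\wedge\cdots\wedge\nu_mD$ if $\nu_lD$ has degree
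$j_l$ for every $l$, and to the basepoint otherwise. Writing $\mu$ for
multiplication, we put $\theta_J=\mu\Delta_J\co G^q\to G^q$.

\begin{lemma}\label{multinomial.lem}
The map $\theta_J$ induces multiplication by $q!/(j_1!\cdots j_m!)$ on
homology.
\end{lemma}

\begin{proof}
Let $\integer[Y]$ be the free topological abelian group on $Y$ with the
basepoint as zero, so that $\pi_*\integer[Y]=H_*(Y)$ by the Dold--Thom
theorem~\cite{dt}. Let $\nu_{l,s}$ be a based homotopy from $\nu_l$ to the
identity of $X$, extended to $CX$. Consider the homotopy
\[
G^q_k\longrightarrow\integer[G^q_k],\qquad
x_1\cdots x_q\mapsto\sum_\lambda
\nu_{\lambda(1),s}(x_1)\cdots\nu_{\lambda(q),s}(x_q),
\]
where $\lambda$ runs over the functions $\{1,\ldots,q\}\to\{1,\ldots,m\}$
taking each value $l$ exactly $j_l$ times. The sum is symmetric in the
$x_i$, so this is well defined. At $s=0$ at most one term is non-zero, and
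the map is $\theta_J$. At $s=1$ every term is $x_1\cdots x_q$. Extending the
homotopy linearly to $\integer[G^q_k]$ proves the lemma.
\end{proof}

The \emph{$p$--adic partition} of $q$ is the one in which $p^t$ occurs as
many times as the corresponding digit of $q$ in base $p$. By Legendre's
formula its multinomial coefficient is prime to $p$.

\begin{lemma}\label{product.lem}
Suppose that sections $s_a$ and $s_b$ exist, and let $q=a+b$. Then there is
a filtered map $G^q\to F^q$ whose composition with $\pi_q$ induces
multiplication by $\binom qa$ on homology.
\end{lemma}

\begin{proof}
We may assume that $a\geq b$. Consider the quotient maps
\[
Y=G^a\times G^b\longrightarrow Y'=Y/(*\times G^b)
\stackrel{\kappa}{\longrightarrow}G^a\wedge G^b .
\]
We first find a filtered map $\tau\co G^a\wedge G^b\to Y$ that is right
inverse to their composition on homology.

The space $Y'$ is a suspension, using the suspension co-ordinate of $G^a$.
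Let $e\co Y'\to Y'$ be the projection onto $G^a\times*$. The difference
$\id-e$ is filtered null-homotopic on $G^a\times*$, so it is filtered
homotopic to $\tau'\kappa$ for some filtered map
$\tau'\co G^a\wedge G^b\to Y'$. Since $\kappa e$ is constant,
$\kappa\tau'\kappa$ and $\kappa$ agree on homology. Moreover $\kappa$ is
onto on homology, because $G^a\times*$ is a retract of $Y'$. Hence
$\kappa\tau'$ induces the identity.

For $k\geq q$ we have $k\geq2b$, so $G^b_k$ is contractible and
$Y_k\to Y'_k$ is a homotopy equivalence. If we replace the levels of $Y$ and
$Y'$ below $q$ by the basepoint, then $Y\to Y'$ becomes a filtered
equivalence. The map $\tau'$ is still filtered, because the levels of
$G^a\wedge G^b$ below $q$ are trivial. So $\tau'$ lifts up to filtered
homotopy to the required map $\tau$.

The product of the two sections is a filtered map
$s_a\cdot s_b\co Y\to F^q$. Its composition with $\pi_q$ is the quotient map
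$Y\to G^a\wedge G^b$ followed by $\mu(\pi_as_a\wedge\pi_bs_b)$, and this
last map is filtered homotopic to $\mu$. Therefore
$\pi_q(s_a\cdot s_b)\tau\Delta_{(a,b)}$ agrees with $\theta_{(a,b)}$ on
homology, and Lemma~\ref{multinomial.lem} applies.
\end{proof}

\subsection{The proof of the splitting}

Note first that if sections $s_1,\ldots,s_j$ exist then
\begin{equation}\label{wedge.eq}
(s_1,\ldots,s_j)\co G^1\vee\cdots\vee G^j\longrightarrow F^j
\end{equation}
is a filtered equivalence, since it is a homology isomorphism by induction
and the five lemma.

\begin{proof}[Proof of Lemma~\ref{section.lem}]
For $q=1$ we have $F^1=G^1$. Let $q\geq2$ and suppose that
$s_1,\ldots,s_{q-1}$ exist. An integer combination of the maps of
Lemma~\ref{product.lem} gives a filtered map $\sigma\co G^q\to F^q$ such
that $\pi_q\sigma$ induces multiplication by the number~\eqref{gcd.eq}. If
$q$ is not a prime power then $\pi_q\sigma$ is a filtered equivalence, and
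composing $\sigma$ with its inverse gives $s_q$.

Suppose then that $q$ is a power of the prime $p$, so that $\pi_q\sigma$
induces multiplication by $p$. Let $\iota\co F^{q-1}\to F^q$ be the
inclusion. We proceed in three steps.

\emph{Step 1: for $1\leq j\leq q/2$ the map $\pi_j$ extends to a filtered
map $\hat\pi_j\co F^q\to G^j$.}
By~\eqref{wedge.eq} the space $F^{q-1}$ has a filtered projection onto
$G^j$ whose restriction to $F^j$ is filtered homotopic to $\pi_j$. By
homotopy extension we may assume that this restriction is $\pi_j$. Since
$G^j$ is contractible, the projection extends to a continuous map on $F^q$.
The points of $F^q\setminus F^{q-1}$ have weight at least $q\geq2j$, and
$G^j_{2j}=G^j$, so any such extension is filtered.

\emph{Step 2: there is a filtered map $\rho\co F^q\to F^{q-1}$ such that
$\rho\iota$ induces multiplication by an integer $N$ prime to $p$.}
For $1\leq i<q$ let $J=(j_1,\ldots,j_m)$ be the $p$--adic partition of $i$.
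Its parts are at most $q/p$, so Step~1 gives a filtered map
\[
\rho_i\co F^q\longrightarrow G^i,\qquad
D\mapsto\hat\pi_{j_1}(\nu_1D)\cdots\hat\pi_{j_m}(\nu_mD).
\]
This is the basepoint unless each $\nu_lD$ has degree at least $j_l$, and
for $D\in F^i$ that forces equality for every $l$. So $\rho_i$ restricts to
$\theta_J\pi_i$ on $F^i$. In particular $\rho_is_{i'}$ is constant for
$i'<i$, while $\rho_is_i$ induces multiplication by an integer $n_i$ prime
to $p$.

By Lemma~\ref{sums.lem} there is a filtered map $f\co F^q\to F^{q-1}$
inducing $\sum_{i<q}(s_i\rho_i)_*$. With respect to~\eqref{wedge.eq}, the
endomorphism $\phi=(f\iota)_*$ is triangular with diagonal entries $n_i$.
Hence $\prod_i(n_i-\phi)=0$. Expanding this product gives an integer
polynomial $R$, independent of the level, with $R(\phi)\phi=N$ for
$N=\prod_in_i$. By Lemma~\ref{sums.lem} again, $R(\phi)f_*$ is induced by a
filtered map, which we take as $\rho$.

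\emph{Step 3: construction of the section.}
The connecting homomorphism of the pair $(F^q_k,F^{q-1}_k)$ is killed by
$p$, because of $\sigma$, and by $N$, because of $\rho$. It is therefore
zero, and
\[
0\longrightarrow H_*(F^{q-1}_k)\stackrel{\iota_*}{\longrightarrow}
H_*(F^q_k)\stackrel{(\pi_q)_*}{\longrightarrow}H_*(G^q_k)\longrightarrow0
\]
is exact. Choose integers $u,v$ with $up+vN=1$, and let $e$ be a cellular
filtered self-map of $F^q$ inducing
\[
e_*=u\bigl(p-(\sigma\pi_q)_*\bigr)+v(\iota\rho)_* .
\]
Then $e_*\iota_*=\iota_*$ and $(\pi_q)_*e_*=0$, so $e_*$ is a projection
onto the image of $\iota_*$.

Let $E$ be the reduced mapping telescope of $e$, formed level by level. Its
levels are simply connected, and the composition $F^{q-1}\to F^q\to E$ is a
homology isomorphism, hence a filtered equivalence. Inverting it gives a
filtered map $r\co F^q\to F^{q-1}$ with $r\iota\simeq\id$. By
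Lemma~\ref{sums.lem} some filtered map $F^q\to F^{q-1}\vee G^q$ induces
$(r_*,(\pi_q)_*)$, and this too is a filtered equivalence. Restricting its
inverse to $G^q$ gives a filtered map $s$ such that $\pi_qs$ induces the
identity. Then $\pi_qs$ is a filtered equivalence, and composing $s$ with
its inverse gives $s_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.th}]
Since $P_k=F^k_k$, the sections together define a filtered equivalence
$G\to P$ by~\eqref{wedge.eq}. With Lemmas~\ref{resolution.lem}
and~\ref{cone.lem} we obtain homotopy equivalences
\[
B_kX\longleftarrow\tilde B_k\longrightarrow P_k\longleftarrow G_k
\longleftarrow\tilde Q_k\longrightarrow Q_kX
\]
commuting with the inclusions of levels, and $G_k=\bigvee_qW_{q,k-q}X$.
\end{proof}

\section{The unbased spaces}
\label{unbased.sec}

In this section we prove the stable part of Theorem~\ref{unbased.th}. The
statements about $S^2$ are proved in section~\ref{twosphere.sec}.

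Write $\gr_kY=Y_k/Y_{k-1}$. A monomial of $P$ that degenerates to one of
lower degree also loses weight, so $\gr P$ and $\gr G$ are the same space.
By~\eqref{layers.eq},
\begin{equation}\label{gr.eq}
\gr_kP=\bigvee_q\gr_kG^q
=\bigvee_{k/2\leq q\leq k}\RSym^{2q-k}X\wedge\RSym^{k-q}\Sigma X .
\end{equation}
This identification respects multiplication and the pinch maps. We need
sections that respect it too, and at odd primes the induction leaves enough
room to find them.

\begin{lemma}\label{normal.lem}
Let $p$ be an odd prime. Stably, and localised at $p$, the map
$G^q_k\to\gr_kG^q\subseteq\gr_kP$ lifts up to homotopy to $P_k$.
\end{lemma}

\begin{proof}
We work in the homotopy category of $p$--local filtered spectra, that is, of
sequences $Y_0\to Y_1\to\cdots$. The functor $\gr$ preserves smash products
and detects equivalences. Add a disjoint basepoint to $P$ and put $G^0=S^0$
in weight zero, so that $\gr P_+=\bigvee_{q\geq0}\gr G^q$. Call a map
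$s_q\co G^q\to F^q_+$ \emph{normal} if $\gr s_q$ is the inclusion of the
summand $\gr G^q$. Call a map $\rho_q\co P_+\to G^q$ normal if $\gr\rho_q$ is
the projection onto that summand. The unit and augmentation give normal maps
$s_0$ and $\rho_0$. We make three observations.

(a) Let $J=(j_1,\ldots,j_m)$ be the $p$--adic partition of $q$. Then
$\theta_J$ is invertible, by Lemma~\ref{multinomial.lem}. If normal maps
$s_{j_l}$ exist then
\[
s_q=\mu(s_{j_1}\wedge\cdots\wedge s_{j_m})\Delta_J\theta_J^{-1}
\]
is normal. If normal maps $\rho_{j_l}$ exist then
\[
\rho_q=\theta_J^{-1}\mu(\rho_{j_1}\wedge\cdots\wedge\rho_{j_m})
(\nu_1,\ldots,\nu_m)
\]
is normal. In both cases, applying $\gr$ leaves $\gr\theta_J$ composed with
its inverse.

(b) If normal maps $s_0,\ldots,s_{2j}$ exist then so does a normal $\rho_j$.
Indeed, they give an equivalence $G^0\vee\cdots\vee G^{2j}\to F^{2j}_+$
inducing the identity on $\gr$, and hence a projection $F^{2j}_+\to G^j$.
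The quotient $P/F^{2j}$ is trivial in levels up to $2j$, and $G^j$ is
contractible in all later levels, so the projection extends over $P_+$. The
extension is normal, because $\gr_kP_+=\gr_kF^{2j}_+$ for $k\leq2j$ and
$\gr_kG^j$ is trivial for $k>2j$.

(c) If normal maps $\rho_0,\ldots,\rho_{q-1}$ exist then so does a normal
$s_q$. Indeed
\[
(\rho_0,\ldots,\rho_{q-1},\pi_q)\co F^q_+\longrightarrow
G^0\vee\cdots\vee G^q
\]
induces the identity on $\gr$, and we restrict its inverse to $G^q$.

By (c) there is a normal $s_1$. Suppose that normal maps
$s_1,s_p,\ldots,s_{p^t}$ exist. Then (a) gives $s_q$ for all $q<p^{t+1}$.
Since $p$ is odd we have $2p^t<p^{t+1}$, so (b) gives
$\rho_1,\rho_p,\ldots,\rho_{p^t}$. Now (a) gives $\rho_q$ for all
$q<p^{t+1}$, and (c) gives $s_{p^{t+1}}$. Thus a normal $s_q$ exists for
every $q$. Its $k$th level, followed by the map $P_+\to P$, is the required
lift.
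\end{proof}

\begin{proof}[Proof of the stable part of Theorem~\ref{unbased.th}]
Adjoining $*$ to each set maps $\Exp{k}{X}$ to $B_kX$, and is the identity
on $B_{k-1}X$. So the connecting map of~\eqref{cofibration.eq} factors as
\[
Q_kX\stackrel{\gamma}{\longrightarrow}Q_kX/Q_{k-1}X=B_kX/B_{k-1}X
\longrightarrow\Sigma B_{k-1}X ,
\]
where the last arrow is the connecting map of the pair $(B_kX,B_{k-1}X)$.
These are finite complexes, so it suffices to show that $\gamma$ lifts
stably to $B_kX$ at each odd prime $p$.

The equality in the middle is covered by the equality
$\gr\tilde Q=\gr\tilde B$. We compare the two maps $\gr\alpha$ and
$\gr\bar\alpha$ from this space to~\eqref{gr.eq}. Construct $\bar\alpha$
using the image in $\RSym^2X$ of the homotopy $h_s$ used for $\alpha$. The
two maps are multiplicative, and on generators they differ only by the
self-map of $\Sigma X$ induced by~\eqref{fold.eq}. This self-map is
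$\id-\Sigma\delta=-\id$ in $[\Sigma X,\Sigma X]$, so it is homotopic to the
reflection $\epsilon$. In our models, then, the restriction of $\gamma$ to
$G^q_k$ is the map of Lemma~\ref{normal.lem} followed by the involution
$\id\wedge\RSym^{k-q}\epsilon$ of the $q$th summand of~\eqref{gr.eq}.

The maps $y\mapsto\epsilon(y)$ and $y\mapsto-y$ from $\Sigma X$ to
$\integer[\Sigma X]$ are homotopic. Expanding products multilinearly shows
that $\RSym^b\epsilon$ induces $(-1)^b$ on homology. At $p$ the stable map
$\frac12\bigl(1-(-1)^b\RSym^b\epsilon\bigr)$ is thus an idempotent that
vanishes on homology, and so it is zero. Hence the restriction of $\gamma$
to $G^q_k$ is $(-1)^{k-q}$ times the map of Lemma~\ref{normal.lem}, and it
lifts.

It follows that~\eqref{cofibration.eq} splits stably once $2$ is inverted,
and $Q_kX\simeq B_kX$ by Theorem~\ref{main.th}.
\end{proof}

\section{Spheres}

\subsection{The two-sphere}
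\label{twosphere.sec}

We regard $S^2$ as $\complex\cup\{*\}$, and identify $\Sym^s\complex$ with
the space $\complex^s$ of monic polynomials of degree $s$.

\begin{proof}[Proof of Theorem~\ref{twosphere.th}]
A point of $W_{q,r}S^2$ other than the basepoint consists of $q$ points of
$\complex\times[0,1)$, counted with multiplicity, of which at least $q-r$
have height zero. Let the heights that occur be $0=t_1<\cdots<t_\ell$, and
let $s_a$ points have height $t_a$. The points giving a fixed partition
$S=(s_1,\ldots,s_\ell)$ form the open cell
\[
\complex^{s_1}\times\cdots\times\complex^{s_\ell}\times
\{0<t_2<\cdots<t_\ell<1\},
\]
of dimension $2q+\ell-1$. A point tends to the basepoint if one of its
polynomials tends to infinity or if $t_\ell\to1$. On the face $t_a=t_{a+1}$
the $a$th and $(a+1)$th polynomials are multiplied. Multiplication
$\complex^s\times\complex^{s'}\to\complex^{s+s'}$ is proper and holomorphic
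of degree $\binom{s+s'}{s}$, which gives the boundary formula.

In particular $W_{q,0}S^2=S^{2q}$ and $W_{q,1}S^2\simeq M(q,2q)$. The last
statement now follows from Theorem~\ref{main.th}.
\end{proof}

For $q\geq2$ the boundary formula and~\eqref{gcd.eq} give
\begin{equation}\label{bottom.eq}
H_{2q}(W_{q,q-1}S^2)=
\begin{cases}\integer/p\integer&\text{if $q$ is a power of the prime $p$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
This group is generated by the sphere $W_{q,0}S^2$.

\begin{proof}[Completion of the proof of Theorem~\ref{unbased.th}]
Let $Y$ be $B_{k-1}S^2\vee B_kS^2$ with $2$ inverted. By
Theorems~\ref{main.th} and~\ref{twosphere.th} it is $(k-1)$--connected, and
by~\eqref{bottom.eq} it is $k$--connected unless $k=2p^s$ with $p$ odd and
$s\geq0$. The space $\Exp{k}{S^2}$ is simply connected and has dimension
$2k$. By Freudenthal's theorem, a stable map from a complex of dimension at
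most $2k+1$ to a $k$--connected space is represented by a map of spaces. So
the stable equivalence is realised after one suspension, and without
suspending if $Y$ is $k$--connected.

Now let $k=2q$ with $q=p^s$ and $p$ odd. Consider the natural map
$\Sym^kS^2=\complex P^k\to\Exp{k}{S^2}$. Its restriction to
$\Sym^qS^2=\complex P^q$ lands in $B_{k-1}S^2$, and in our model it is the
inclusion $\Sym^qS^2\subseteq F^q_{k-1}\subseteq P_{k-1}$. Under $\pi_q$ the
fundamental class goes to the bottom cell of $W_{q,q-1}S^2$, which is
non-zero mod $p$. By the splittings already proved, this class remains
non-zero mod $p$ in $P_{k-1}$ and in $\Exp{k}{S^2}$. Hence some
$u\in H^k(\Exp{k}{S^2};\integer/p\integer)$ has non-zero pullback to
$\complex P^k$, and so $u^2\neq0$. Since $Y$ has the homotopy type of a
suspension its cup products vanish, and there is no unstable equivalence.
\end{proof}

\subsection{Small values of $k$}

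For $r=2$ the boundary maps are
\begin{gather*}
\partial(q-1,1)=q\cdot(q),\qquad\partial(q-2,2)=\tbinom q2\cdot(q),\\
\partial(q-2,1,1)=(q-1)\cdot(q-1,1)-2\cdot(q-2,2).
\end{gather*}
A simply connected complex with finite homology is the wedge of its
localisations. So $W_{q,2}S^2$ is homotopy equivalent to
$M(q,2q)\vee M(2,2q+1)$ for $q$ odd, and to $M(q/2,2q)$ for $q$ even. We
obtain
\begin{align*}
\Exp{3}{(S^2,*)}&\simeq S^4,\\
\Exp{4}{(S^2,*)}&\simeq S^6\vee M(2,4),\\
\Exp{5}{(S^2,*)}&\simeq S^8\vee M(3,6),\\
\Exp{6}{(S^2,*)}&\simeq S^{10}\vee M(4,8)\vee M(2,7)\vee M(3,6),\\
\Exp{7}{(S^2,*)}&\simeq S^{12}\vee M(5,10)\vee M(2,8).
\end{align*}
As a check, the first four lines agree with the homology groups that Tuffley
found from his lexicographic cell structures~\cite[Section~3.3]{surfaces}.

\subsection{Higher dimensions}
\label{higher.sec}

Since $W_{q,q}X$ is contractible, \eqref{layers.eq} gives an equivalence
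$\Sigma W_{q,q-1}X\simeq\RSym^q\Sigma X$. Under it, the suspension of
$W_{q,0}X\subseteq W_{q,q-1}X$ is the structure map
$\Sigma\RSym^qX\to\RSym^q\Sigma X$. To see this, map the cone on $W_{q,0}X$
into $W_{q,q}X$ by giving all $q$ points the same height.

The first bound in the next lemma is classical~\cite{dp,nakaoka}.

\begin{lemma}\label{connectivity.lem}
Let $d\geq2$ and $0\leq r<q$. Then $\RSym^qS^d$ has no homology below
dimension $d+2q-2$, and $W_{q,r}S^d/W_{q,0}S^d$ has none below dimension
$2d+2q-3$. If $q\geq2$ is a prime power then the inclusion
$W_{q,0}S^d\subseteq W_{q,q-1}S^d$ is non-zero on homology.
\end{lemma}

\begin{proof}
The first bound holds for $d=2$. Suppose that it holds for $d$ and all $q$,
and for $d+1$ and all exponents less than $q$. Then the
quotients~\eqref{layers.eq} for $X=S^d$ and $1\leq r<q$ have no homology
below dimension
\[
(d+2(q-r)-2)+(d+1+2r-2)=2d+2q-3 .
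\]
This gives the second bound. It also gives the first for
$\RSym^qS^{d+1}\simeq\Sigma W_{q,q-1}S^d$, which completes the induction.

By the second bound, the map
\[
H_{d+2q-2}(\RSym^qS^d)\longrightarrow H_{d+2q-2}(W_{q,q-1}S^d)
\cong H_{d+2q-1}(\RSym^qS^{d+1})
\]
is onto for $d=2$ and an isomorphism for $d\geq3$. If $q$ is a prime power
its target is non-zero for $d=2$ by~\eqref{bottom.eq}, and hence for all
$d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable.th}]
The summands $W_{q,k-q}S^d$ with $k/2<q\leq k$ have $q\geq2$. They are
$(d-1)$--connected, so in dimensions up to $2d-2$ the homotopy groups of
their wedge are stable, and are the sums of those of the summands. By
Lemma~\ref{connectivity.lem} the stable homotopy groups of $W_{q,k-q}S^d$
agree in this range with those of $\RSym^qS^d$. By the same lemma with
$r=q-1$, applied to $d,d+1,\ldots$, these agree with the homotopy groups of
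$\Sigma^d\RSym^q\mathbf{S}$. This spectrum is $\Sigma^{d+j}L_p(j)$ if
$q=p^j$, and is contractible otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{null.th}]
By Theorem~\ref{main.th} the inclusion is null-homotopic if and only if
$G^q_k\subseteq G^q_n$ is null-homotopic for every $q\leq k$. If $n<2m$ this
fails for $q=m$. Indeed $G^m_m\subseteq G^m_{2m-1}$ factors through this
inclusion, and is essential by Lemma~\ref{connectivity.lem}.

Suppose that $n\geq2m$. For $q\leq m$ the space $G^q_n$ is contractible, so
let $m<q\leq k$. Then $q$ is not a prime power. By~\eqref{gcd.eq} and
Lemma~\ref{multinomial.lem}, some integer combination of the maps
$\theta_{(a,q-a)}$ with $a\leq q/2$ is a self-equivalence of $G^q_k$. The
map $\theta_{(a,q-a)}$ factors through $G^a\wedge G^{q-a}$, and contracting
the first factor raises weight by at most $a$. So $\theta_{(a,q-a)}$ becomes
null-homotopic in $G^q_{k+a}$, and it follows that $G^q_k\subseteq G^q_n$ is
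null-homotopic whenever $n\geq3k/2$.

It remains to check that $m\geq3k/4$. Nagura~\cite{nagura} proved that there
is a prime between $x$ and $6x/5$ for every $x\geq25$, which gives this for
$k\geq30$. For $k<30$ it is seen from the list of prime powers
\[
2,3,4,5,7,8,9,11,13,16,17,19,23,25,27,29.\qedhere
\]
\end{proof}

\end{document}
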